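\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\rk}{rank}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\qQ}{\mathbf{qQ}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
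\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tto}{\rightrightarrows}

\title[Strict models for homological vector fields]{Strict models for homological vector fields over differentiable stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differentiable stacks, Higher groupoids, LA-groupoids, Poisson groupoids}

\begin{document}

\begin{abstract}
We prove that every quasi $Q$-groupoid in the sense of \'Alvarez and Cueca is Morita equivalent to a finite dimensional strict $Q$-groupoid of the same degree, which is unique up to strict Morita equivalence. This holds for graded Lie $m$-groupoids for every $m$, a setting to which we first extend the definition and its Morita invariance. In degree one we sharpen the duality between quasi LA-groupoids and linear quasi Poisson groupoids. If the side bundle has rank $r$, both structures become strict after adding $r-1$ dimensions to the base, and this bound is optimal. We also show that every quasi Poisson groupoid is Morita equivalent to a Poisson groupoid.
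\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric structure on a Lie groupoid seldom survives the passage to another presentation of the same differentiable stack. One can respond by weakening its defining equations to homotopies, or by keeping the equations and searching for a presentation on which they hold. In homotopical algebra the two approaches tend to agree, at the price of infinite dimensional resolutions. For instance, $L_\infty$-algebroids can be replaced by dg Lie algebroids \cite{Nu}, and the string Lie $2$-algebra has a strict model made of paths and loops \cite{BCSS}. Such resolutions are not available among finite dimensional Lie groupoids.

For Lie algebroids, the strict objects are the LA-groupoids and, in arbitrary degree, the $Q$-groupoids \cite{Mac,Me}. The weak objects are the \emph{quasi $Q$-groupoids} of \'Alvarez and Cueca \cite{AC}. These authors proved that quasi $Q$-structures, unlike strict ones, can be transported along Morita equivalences, and that in degree one they are dual to linear quasi Poisson structures. For Poisson structures, the corresponding weak objects were introduced in \cite{ILX}. Their Morita invariance was proved in \cite{BCLX} and made explicit in \cite{Ye}.

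All these results move a weak structure between given presentations. In this work we show that some finite dimensional presentation always carries a strict one. Thus the objects of \cite{AC} form the \emph{smallest} Morita invariant class containing the $Q$-groupoids.

\subsection{Summary}
Our arguments are simplicial, so we begin with a problem raised in \cite[\S1.2]{AC}:
\begin{equation}
\text{What is a homological vector field on a higher graded stack?}\tag{Q1}
\end{equation}
Let $\cE$ be the nerve of the pair groupoid of $\bR[-1]$. In \S\ref{sec:def} we define a quasi $Q$-structure on a graded Lie $m$-groupoid $\cX$ as a strict $Q$-structure on $\cE\times\cX$ lifting the canonical one on $\cE$. Theorem \ref{thm:morita} establishes Morita invariance for all $m$; the case $m=1$ is \cite[Prop.~2.12, Cor.~2.16]{AC}. The use of projectable vector fields and of averaging in its proof follows the ungraded case $m=1$, see \cite{BCLX,OW}.

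This leads to our main question:
\begin{equation}
\text{Can the homotopies be removed without raising the degree?}\tag{Q2}
\end{equation}
Theorem \ref{thm:main} says that they can, for objects and for morphisms, with no regularity or integrability hypothesis. We first pass to the mapping object $\cX^{\cE}$, which is strict but of higher degree. This idea comes from \v{S}evera's differentiation of simplicial manifolds \cite{Se} (see also \cite{CH}) and from Pridham's resolutions by $NQ$-manifolds \cite{Pr}. We then lower the degree by means of the flow of an exact vector field. This flow is a relative of the constructions used for bisubmersions \cite{AS} and for local integration \cite{CMS,SS}.

In degree one it follows that every quasi LA-groupoid is Morita equivalent to an LA-groupoid, so we may ask:
\begin{equation}
\text{How much does the base have to be enlarged?}\tag{Q3}
\end{equation}
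Theorem \ref{thm:dual} answers this for pullbacks and strengthens the duality theorem \cite[Thm.~3.6]{AC}. If the side bundle has rank $r$, a quasi LA-groupoid and its dual become a strict dual pair after a pullback along a submersion with $(r-1)$-dimensional fibres and a gauge transformation. For no $r$ can this bound be improved.

Finally, we drop linearity on the Poisson side:
\begin{equation}
\text{Is every $1$-shifted Poisson stack presented by a Poisson groupoid?}\tag{Q4}
\end{equation}
Theorem \ref{thm:poisson} gives a positive answer. Its closest antecedents are the dynamical Poisson groupoids attached to quadratic Lie algebras \cite{AM,EV} and to suitable Lie quasi-bialgebras \cite{PP}.

\subsection{Future outlook}
Two natural questions are not settled here. Theorem \ref{thm:main} applies to the homological vector field of a quasi CA-groupoid \cite[\S4]{AC}, but it does not keep track of the symplectic form, and we do not know whether every quasi CA-groupoid is equivalent to a CA-groupoid. Also, we treat duality only for $m=1$. The duals of higher vector bundles studied in \cite{Ron} suggest a way to go further.

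\section{Higher quasi Q-groupoids}

In this section we define quasi $Q$-structures on higher groupoids, compare them with those of \cite{AC} and prove their Morita invariance.

\subsection{Graded manifolds}
A \emph{graded manifold} $\cZ$ is an $\mathbb N$-manifold with Hausdorff, second countable body. Its components may have different dimensions, as long as dimensions and degrees are bounded. We write $C(\cZ)$ for its algebra of functions and $T^k_z\cZ$ for the part of the tangent space at a point $z$ of the body that is dual to the coordinates of degree $k$. So $\cZ$ has \emph{degree $\le n$} if $T^k\cZ=0$ for $k>n$. A \emph{$Q$-manifold} is a graded manifold with a vector field $Q$ of degree $1$ such that $Q^2=0$.

We also need the group $\bR[-1]$, whose coordinate $\theta$ has degree $-1$, and limits that are not known in advance to be smooth. We therefore work with \emph{spaces}, by which we mean presheaves on the category of objects with function algebra $C(\cS)\otimes W$. Here $\cS$ is a graded manifold and $W$ is a finite dimensional local $\mathbb Z$-graded commutative algebra with residue field $\bR$. Transverse fibre products of graded manifolds are fibre products of spaces. Points and tangent spaces commute with limits of spaces.

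A $Q$-structure is the same as an action of $\bR[-1]$, given on functions by $g\mapsto g+\theta Q(g)$. Consequently, \emph{if a limit of $Q$-manifolds is a graded manifold, then it is a $Q$-manifold}. Likewise, if a limit of graded manifolds of degree $\le n$ is a graded manifold, then it has degree $\le n$.

A map of spaces is a \emph{cover} if its pullback to any graded manifold is a surjective submersion of graded manifolds. Covers are stable under composition and pullback, and also under retracts by Lemma \ref{lem:retract}.

\subsection{Higher groupoids in the category of graded manifolds}
Fix $m\ge1$. Following \cite{BG,Zh}, an \emph{$m$-groupoid} is a simplicial graded manifold $\cX$ whose horn restrictions $\cX_l\to\Hom(\Lambda^l_i,\cX)$ are covers for all $l\ge1$ and isomorphisms for $l>m$. The $1$-groupoids are the nerves of graded Lie groupoids. A map $f:\cY\to\cX$ of simplicial spaces is a \emph{hypercover} if its matching maps
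\[
\mu_l:\cY_l\to P_l(f):=\Hom(\partial\Delta^l,\cY)\times_{\Hom(\partial\Delta^l,\cX)}\cX_l
\]
are covers for all $l\ge0$ and isomorphisms for $l\ge m$. For $m=1$ this says that $\cY$ is the pullback groupoid along a surjective submersion $\cY_0\to\cX_0$. Only faces enter this definition, so it also applies to semisimplicial spaces.

Let $K\subset K'$ be (semi)simplicial sets of \emph{finite type}, i.e.\ with finitely many simplices in each dimension. If $f$ is a hypercover, attaching one simplex at a time shows that
\begin{equation}\label{eq:cell}
\Hom(K',\cY)\to\Hom(K,\cY)\times_{\Hom(K,\cX)}\Hom(K',\cX)
\end{equation}
is a cover, and that it is an isomorphism if $K$ contains all simplices of dimension $<m$. Hence hypercovers are stable under composition, as well as under pullback and retracts, and the source of a hypercover of an $m$-groupoid is an $m$-groupoid. The same argument shows that, for a map of (semi)simplicial graded manifolds, $P_l(f)$ is a graded manifold once the $\mu_i$ with $i<l$ are covers. By induction, the hypercover condition can then be checked on points and tangent spaces.

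Put $I=\Delta^1$ and let $\cX$ be an $m$-groupoid. The evaluations $\ev_0,\ev_1:\cX^I\to\cX$ are hypercovers, since $\Delta^l\times I$ is obtained from $\Delta^l\times\{i\}\cup\partial\Delta^l\times I$ by filling horns of dimension $l+1$. By \eqref{eq:cell}, a hypercover $\cY\to\cX$ induces a hypercover
\begin{equation}\label{eq:path}
\cY^I\to\cY\times_\cX\cX^I\times_\cX\cY.
\end{equation}

We shall use three more constructions.
\begin{itemize}
\item The functor that forgets degeneracies has a right adjoint $R$, where $(R\cU)_l$ is the space of semisimplicial maps $\Delta^l\to\cU$. We denote the unit by $\eta:\cX\to R\cX$.
\item Put $J\cX=\cX\times_{R\cX}R(\cX^I)$, using $\eta$ and $R\ev_0$. Let $j_0:J\cX\to\cX$ be the projection and let $j_1:J\cX\to R\cX$ be induced by $R\ev_1$. Constant paths give $c:\cX\to J\cX$ with $j_0c=\id$ and $j_1c=\eta$.
\item Let $\cE$ be the nerve of the pair groupoid of $\bR[-1]$, so that $\cE_l$ has coordinates $\theta_0,\dots,\theta_l$. The mapping object $\cX^\cE$ is defined by $\Hom(\cS,\cX^\cE)=\Hom(\cE\times\cS,\cX)$. Let $\ev:\cX^\cE\to\cX$ be the evaluation at $0\in\cE$.
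\end{itemize}
The following result is proved in Appendix \ref{app}.

\begin{prop}\label{prop:tools}
Let $\cX$ be an $m$-groupoid.
\begin{enumerate}
\item $R$ sends semisimplicial hypercovers to hypercovers.
\item $R\cX$ is an $m$-groupoid, and $j_0$ and $j_1$ are hypercovers.
\item $\ev:\cX^\cE\to\cX$ is a hypercover.
\end{enumerate}
\end{prop}

\subsection{Homological vector fields on higher groupoids}\label{sec:def}
A \emph{simplicial vector field} is a sequence of vector fields, one on each level, related by all faces and degeneracies. For example, the action of $\bR[-1]$ on $\cE$ by translations is generated by $\partial=\sum_i\partial/\partial\theta_i$, which has degree $1$ and square zero.

Let $L(\cX)$ be the dgla of simplicial vector fields on $\cE\times\cX$ that annihilate the $\theta_i$, with differential $[\partial,\cdot]$. The \emph{order} of an element is its polynomial degree in the $\theta_i$. Maps into $\cX$ are determined by their levels $\le m$, so the order is at most $m+1$. The \emph{weight} of an element is its degree plus its order. It is additive under brackets and preserved by the differential.

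\begin{defi}\label{def:main}
A \emph{quasi $Q$-structure} on an $m$-groupoid $\cX$ is a vector field $D=\partial+v$, with $v\in L(\cX)$ of degree $1$, such that $D^2=0$. We call $(\cX,D)$ a \emph{quasi $Q$-$m$-groupoid}.

A \emph{morphism} $(\cY,D')\to(\cX,D)$ is a simplicial map $\cE\times\cY\to\cE\times\cX$ over $\cE$ that relates $D'$ to $D$. Its \emph{fibre} is its restriction $\cY\to\cX$ over $0\in\cE$. It is a \emph{Morita map} if its fibre is a hypercover. Objects joined by a zigzag of Morita maps are \emph{Morita equivalent}.
\end{defi}

Quasi $Q$-structures are thus the Maurer--Cartan elements of $L(\cX)$. A \emph{gauge transformation} is an automorphism $e^b$ of $C(\cE\times\cX)$, where $b\in L(\cX)$ has degree $0$ and positive order. If $v$ has order zero, then $(\cX,v)$ is a simplicial $Q$-manifold. In that case we call it \emph{strict}, or a \emph{$Q$-$m$-groupoid}.

\subsubsection{Interpretation for Lie groupoids}
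Let $\cG\tto\cM$ be a graded Lie groupoid with Lie algebroid $\cA$. Write $a^r$ and $a^l$ for the invariant extensions of $a\in\Gamma\cA$, with signs such that $a^r-a^l$ is multiplicative. In \cite[Def.~2.8]{AC}, a quasi $Q$-structure is a multiplicative vector field $Q$ of degree $1$ together with a section $q\in\Gamma\cA$ of degree $2$ such that
\begin{equation}\label{eq:AC}
Q^2=q^l-q^r\qquad\text{and}\qquad[Q,q^r]=0.
\end{equation}
A section $b\in\Gamma\cA$ of degree $1$ acts on these pairs by
\begin{equation}\label{eq:gauge}
(Q,q)\mapsto\big(Q+b^l-b^r,\ q+[Q,b]-\tfrac12[b,b]\big),\qquad\text{where }[Q,b]^r=[Q,b^r].
\end{equation}

\begin{prop}\label{prop:compare}
On the nerve of $\cG$, the quasi $Q$-structures and gauge transformations defined above are those given by \eqref{eq:AC} and \eqref{eq:gauge}. The strict structures are those with $q=0$.
\end{prop}

\begin{proof}
Simplicial vector fields on a nerve are the same as multiplicative vector fields. On arrows, an element of $L(\cX)$ has the form $X+\theta_1v_1+\theta_0v_0+\theta_1\theta_0w$, where $\theta_0$ is the source coordinate and $\theta_1$ the target coordinate. Compare coefficients in the multiplicativity condition on composable pairs. The constant term says that $X$ is multiplicative. The coefficients of $\theta_2$ and $\theta_0$ say that $v_1=a^r$ is right invariant and that $v_0$ is left invariant. The coefficient of $\theta_1$ says that $v_0=-a^l$, and that of $\theta_2\theta_0$ says that $w=0$.

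Put $\hat a=\theta_1a^r-\theta_0a^l$, so that $[\partial,\hat a]=a^r-a^l$. The terms of order $0$ and $1$ of the equation $(\partial+Q+\hat q)^2=0$ are \eqref{eq:AC}. The terms of order $0$ and $1$ of $e^{\mathrm{ad}\,\hat b}(\partial+Q+\hat q)-\partial$ give \eqref{eq:gauge}.
\end{proof}

\subsection{Morita invariance}
For a map $\varphi:\cS\to\cX$ of simplicial graded manifolds, let $L(\varphi)$ be the complex of cosimplicial derivations $C(\cX)\to C(\cE\times\cS)$ along $\varphi$, with differential given by composition with $\partial$. In particular $L(\id_\cX)=L(\cX)$. In this subsection $f:\cY\to\cX$ is a hypercover of $m$-groupoids.

\begin{lem}\label{lem:lift}
For every $\varphi:\cS\to\cY$, the map $L(\varphi)\to L(f\varphi)$ is a surjective quasi-isomorphism.
\end{lem}

\begin{proof}
For a cosimplicial $C(\cY)$-module $B$, let $\Der(\cY,B)$ be the space of cosimplicial module maps $\Omega^1(\cY)\to B$, and similarly for $\cX$. We claim that every surjection $B\to B'$ induces a surjection
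\[
\Der(\cY,B)\to\Der(\cX,B)\times_{\Der(\cX,B')}\Der(\cY,B').
\]
Suppose that a lift has been built below level $l$. The faces and the given element of $\Der(\cX,B)$ prescribe its level $l$ on $\mu_l^*\Omega^1(P_l(f))$. Since $\mu_l$ is a submersion, this is a direct summand of $\Omega^1(\cY_l)$ with projective complement. The degeneracies and the given element of $\Der(\cY,B')$ prescribe its composite with
\[
B^l\to M^lB\times_{M^lB'}B'^{\,l},
\]
where $M^lB\subset(B^{l-1})^l$ is the module of compatible values of the codegeneracies. This map is onto, because surjections of cosimplicial groups are fibrations \cite[X.4.9]{BK}. The two prescriptions are compatible by the cosimplicial identities, so projectivity gives the lift at level $l$.

Taking $B'=0$ shows that $\Der(\cY,B)\to\Der(\cX,B)$ is onto. The claim also shows that the kernel of this map is an exact functor of $B$. The complex of modules $(C(\cE\times\cS),\partial)$ is exact since $\partial\theta_0=1$. Hence $L(\varphi)\to L(f\varphi)$ is onto and has acyclic kernel.
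\end{proof}

\begin{lem}\label{lem:descent}
The pullback $L(\cX)\to L(f)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
\emph{Step 1: degeneracies can be ignored.} For $\varphi:\cS\to\cX$, Proposition \ref{prop:tools}(2) and Lemma \ref{lem:lift} give quasi-isomorphisms $L(\varphi)\leftarrow L(c\varphi)\to L(\eta\varphi)$, natural in $\cS$. A derivation along a map is a first order deformation of that map. By adjunction, $L(\eta\varphi)$ therefore consists of the derivations $C(\cX)\to C(\cE\times\cS)$ that commute with the cofaces. So it suffices to show that $f^*:C(\cE\times\cX)\to C(\cE\times\cY)$ is a homotopy equivalence by means of $C(\cX)$-linear maps commuting with the cofaces.

\emph{Step 2: linear combinations of lifts.} Let $\cN$ be a graded manifold with body $N$ and let $x:\cN\to\cX_l$. Denote by $W(x)$ the sections of the sheaf of $C^\infty_N$-modules freely generated by the local lifts of $x$ to $\cY_l$. There are face maps $d_i:W(x)\to W(d_ix)$. For $l=0$, we take the sum of the coefficients, $W(x)\to C^\infty(N)$, as the only face. We claim that every family $(w_0,\dots,w_l)$ with $d_iw_k=d_{k-1}w_i$ for $i<k$ is the family of faces of an element of $W(x)$.

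By a partition of unity, we may work with germs. For $S\subset\{0,\dots,l\}$, let $Y_S$ be the set of germs of lifts of the face of $x$ spanned by $S$, where $Y_\emptyset$ is a point. Fix a vertex $i$. The matching maps of $f$ have local sections. By induction on $|S|$, we can thus choose maps $c_i:Y_S\to Y_{S\cup\{i\}}$, for $i\notin S$, that are sections of the deletion of $i$ and commute with the deletion of the other vertices. Extend them linearly. Subtracting the faces of $c_i(w_i)$ from the family kills $w_i$. It does not change a member $w_k$ that is already zero, because then the face of $w_i$ opposite to $k$ is zero. Doing this for $i=0,\dots,l$ proves the claim.

\emph{Step 3: the homotopy.} Using Step 2, choose inductively $\lambda_l\in W(\id_{\cX_l})$, with coefficients adding up to $1$, such that $d_i\lambda_l=d_i^*\lambda_{l-1}$. Put $\kappa_l=[\id_{\cY_l}]-f_l^*\lambda_l\in W(f_l)$. Next choose $h_{l,0},\dots,h_{l,l}\in W(f_l)$ with
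\[
\sum_ih_{l,i}=\kappa_l,\qquad
d_kh_{l,i}=\begin{cases}d_k^*h_{l-1,i}&i<k,\\0&i=k,\\d_k^*h_{l-1,i-1}&i>k.\end{cases}
\]
For $i\ge1$ these elements exist by induction and Step 2. The first equation then defines $h_{l,0}$, which has the required faces because $d_k\kappa_l=d_k^*\kappa_{l-1}$.

An element $\sum a_\sigma[\sigma]\in W(x)$ defines a $C(\cX_l)$-linear map $C(\cY_l)\to C(\cN)$, namely $g\mapsto\sum a_\sigma\sigma^*g$. After extension over $C(\cE)$, the maps $\lambda$ and $h=\sum_i\theta_ih_{l,i}$ commute with the cofaces. They satisfy $\lambda f^*=\id$ and $\partial h+h\partial=\id-f^*\lambda$.
\end{proof}

\begin{thm}\label{thm:morita}
Let $f:\cY\to\cX$ be a hypercover of $m$-groupoids. Then $L(\cY)$ and $L(\cX)$ are quasi-isomorphic dglas. There is a bijection $f_*$ between gauge classes of quasi $Q$-structures on $\cY$ and on $\cX$ such that $f_*[D']=[D]$ if and only if $f$ is the fibre of a morphism $(\cY,D')\to(\cX,D)$. In particular, $(gf)_*=g_*f_*$.
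\end{thm}

\begin{proof}
Let $L_f=L(\cY)\times_{L(f)}L(\cX)$ be the dgla of pairs of $f$-related vector fields. Its projection to $L(\cX)$ is a quasi-isomorphism by Lemma \ref{lem:lift}. By Lemmas \ref{lem:lift} and \ref{lem:descent}, so is its projection to $L(\cY)$.

We use the Goldman--Millson theorem in the following form \cite{DR}. For dglas graded by positive weights, with finitely many weights in each degree, a weight preserving quasi-isomorphism induces a bijection on gauge classes of Maurer--Cartan elements. Applied to the parts of positive weight, it gives $f_*$. If $f_*[D']=[D]$, then composing $\id\times f$ with gauge transformations gives the required morphism.

Conversely, let $F$ be a morphism with fibre $f$. Suppose that $F^*-(\id\times f)^*$ has order $\ge k\ge1$ on $C(\cX)$. Its part of order $k$ is an element of degree zero of $L(f)$, which lifts to some $b\in L(\cY)$ of order $k$ by Lemma \ref{lem:lift}. Then $e^{-b}F^*-(\id\times f)^*$ has order $\ge k+1$. After $m+1$ such steps the difference vanishes. So a gauge transform of $D'$ is $f$-related to $D$, and $f_*[D']=[D]$.
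\end{proof}

\section{Strict models}

In this section we prove our main result. Let $\qQ$ be the category of quasi $Q$-$m$-groupoids. Let $\bQ$ be the category of $Q$-$m$-groupoids and simplicial $Q$-morphisms, and let $\bQ_n$ be its full subcategory of objects of degree $\le n$. We write $\Ho(\qQ)$ for the localization at the Morita maps. We write $\Ho(\bQ)$ and $\Ho(\bQ_n)$ for the localizations at the \emph{$Q$-hypercovers}, i.e.\ the hypercovers that are $Q$-morphisms.

\begin{thm}\label{thm:main}
Let $m,n\ge1$.
\begin{enumerate}
\item For every quasi $Q$-$m$-groupoid $\cX$ of degree $\le n$ there are Morita maps $\cX\leftarrow\cW\to\cY$, where $\cW$ and $\cY$ have degree $\le n$ and $\cY$ is strict.
\item If two objects of $\bQ_n$ are Morita equivalent in $\qQ$, then they are joined by a span of $Q$-hypercovers in $\bQ_n$.
\item The functor $\Ho(\bQ_n)\to\Ho(\qQ)$ is fully faithful.
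\end{enumerate}
\end{thm}

We build a strict model in \S\ref{sec:adj}, lower its degree in \S\ref{sec:lower} and conclude in \S\ref{sec:proof}.

\subsection{A strict model of higher degree}\label{sec:adj}
We start with a version of Brown's factorization lemma \cite{Br}.

\begin{lem}\label{lem:span}
Let $h:\cY\to\cZ$ be a morphism in $\bQ$, and let $g:\cZ\to\cX$ be a map of $m$-groupoids such that $g$ and $gh$ are hypercovers. Then $\cY$ and $\cZ$ are joined by a span of $Q$-hypercovers, and $h$ is invertible in $\Ho(\bQ)$.
\end{lem}

\begin{proof}
Put $\cP=\cY\times_\cZ\cZ^I$. The projection $p_0:\cP\to\cY$ is a pullback of $\ev_0$. The map $p_1:\cP\to\cZ$ given by $\ev_1$ factors as
\[
\cP\to\cY\times_\cX\cX^I\times_\cX\cZ\to\cX^I\times_\cX\cZ\to\cZ.
\]
These three maps are pullbacks of the map \eqref{eq:path} for $g$, of $gh$ and of $\ev_1$. So $p_0$ and $p_1$ are $Q$-hypercovers. Constant paths give a section of $p_0$ whose composite with $p_1$ is $h$.
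\end{proof}

\begin{prop}\label{prop:adj}
The functor $\bQ\to\qQ$ has the right adjoint $\cX\mapsto\cX^\cE$. The counit is a Morita map with fibre $\ev$, and $\Ho(\bQ)\to\Ho(\qQ)$ is an equivalence.
\end{prop}

\begin{proof}
A quasi $Q$-structure is an action of $\bR[-1]$ on $\cE\times\cX$ covering the action on $\cE$. We can view $\cX^\cE$ as the simplicial space of sections of $\cE\times\cX\to\cE$, so $\bR[-1]$ acts on it by conjugation. By Proposition \ref{prop:tools}(3), it is then a $Q$-$m$-groupoid. For strict $\cY$, a map $\cY\to\cX^\cE$ is equivariant exactly when the corresponding map $\cE\times\cY\to\cE\times\cX$ is. This is the adjunction, and the counit has fibre $\ev$.

Lemma \ref{lem:span}, with $g=\ev$, applies to the unit, which is a section of $\ev$. It also applies to the map $F^\cE$ induced by a Morita map $F$ with fibre $f$, since $\ev\circ F^\cE=f\circ\ev$. Hence both functors descend to the localizations, where the unit and the counit are invertible.
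\end{proof}

\subsection{Lowering the degree}\label{sec:lower}
The geometric input is the following lemma. It shows that a $Q$-morphism can be made submersive in directions of degree $k$ by adding coordinates of degrees $k-1$ and $k$ only.

\begin{lem}\label{lem:flow}
Let $\varphi:\cS\to\cZ$ be a morphism of $Q$-manifolds, where $\cZ$ has global coordinates. Let $e^1,\dots,e^s$ be some of the coordinates of positive degree. Let $\cF$ be the graded vector space with coordinates $y^a$ of degree $|e^a|-1$, and equip $T[1]\cF$ with the de Rham differential $d$. Then there are an open neighbourhood $\cN$ of $\cS\times\{0\}$ in $\cS\times T[1]\cF$ and a $Q$-morphism $\psi:\cN\to\cZ$ such that
\[
\psi^*e^a\equiv\varphi^*e^a+dy^a,\qquad\psi^*z\equiv\varphi^*z\pmod{y^1,\dots,y^s},
\]
where $z$ is any of the remaining coordinates.
\end{lem}

\begin{proof}
On $\cZ\times T[1]\cF$ consider the vector field of degree zero
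\[
u=\Big[Q+d,\ \sum_ay^a\frac{\partial}{\partial e^a}\Big].
\]
It commutes with $Q+d$ and annihilates $y^a$ and $dy^a$. Modulo the $y^a$ we have $u(e^a)\equiv dy^a$ and $u(z)\equiv0$. In particular, the vector field induced on the body vanishes along $y=0$.

The flow of a vector field of degree zero exists wherever the flow on the body does, because the equations in positive degrees form a triangular linear system. So the time one flow $\Phi$ of $u$ is defined near $\cZ\times\{0\}$. It preserves $Q+d$, and it satisfies $\Phi^*e^a\equiv e^a+dy^a$ and $\Phi^*z\equiv z$. Take $\psi=\mathrm{pr}_\cZ\circ\Phi\circ(\varphi\times\id)$.
\end{proof}

\begin{coro}\label{cor:atlas}
Every $Q$-manifold receives a $Q$-morphism from a $Q$-manifold of degree $\le n$ that is surjective on points and, at every point, surjective on $T^k$ for all $k\le n$.
\end{coro}

\begin{proof}
In a chart, apply Lemma \ref{lem:flow} to the inclusion of the body, with the zero vector field, and to all coordinates of degrees $1,\dots,n$. Then $\cN$ has degree $\le n$. The map $\psi$ is surjective on $T^k$ for $k\le n$ along $y=0$, and hence everywhere after shrinking $\cN$. Now take the disjoint union over a countable atlas.
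\end{proof}

\begin{prop}\label{prop:lower}
Let $\cZ\in\bQ$ admit a hypercover onto an $m$-groupoid of degree $\le n$. Then there are $\cY\in\bQ_n$ and a $Q$-morphism $h:\cY\to R\cZ$ such that $Rg\circ h$ is a hypercover for every such hypercover $g:\cZ\to\cX$.
\end{prop}

\begin{proof}
Since $T^k\cX_l=0$ for $k>n$, the hypothesis implies that the boundary maps
\begin{equation}\label{eq:acyclic}
T^k\cZ_l\to T^k\Hom(\partial\Delta^l,\cZ),\qquad k>n,
\end{equation}
are surjective at every point, and bijective for $l\ge m$.

We construct, level by level, a semisimplicial $Q$-manifold $\cU$ of degree $\le n$ and a $Q$-morphism $u:\cU\to\cZ$. We require its matching maps $\cU_l\to P_l:=P_l(u)$ to be surjective on points and on $T^k$ for $k\le n$, and to be isomorphisms for $l\ge m$. Suppose that this has been done below level $l$.

\emph{Step 1: $P_l$ is a $Q$-manifold.} For a simplicial subcomplex $K\subset\partial\Delta^l$, put
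\[
P(K)=\Hom(K,\cU)\times_{\Hom(K,\cZ)}\cZ_l,
\]
where only nondegenerate simplices are used. Then $P(\emptyset)=\cZ_l$ and $P(\partial\Delta^l)=P_l$. If $\sigma\notin K$ is an $i$-dimensional face with boundary in $K$, then $P(K\cup\sigma)=P(K)\times_{P_i}\cU_i$. By induction, it suffices to check that this fibre product is transverse.

For $k\le n$, the map $T^k\cU_i\to T^kP_i$ is onto. For $k>n$, the space $T^kP(K)$ consists of the vectors in $T^k\cZ_l$ whose faces in $K$ vanish, and $T^kP_i$ consists of the vectors in $T^k\cZ_i$ with zero boundary. Given a vector of the latter kind on $\sigma$, extend it by zero on $K$, and then over the remaining faces of $\Delta^l$, one at a time, using \eqref{eq:acyclic}. Thus $T^kP(K)\to T^kP_i$ is onto.

\emph{Step 2: the next level.} For $l<m$, let $\cU_l\to P_l$ be given by Corollary \ref{cor:atlas}. For $l\ge m$, the injectivity of \eqref{eq:acyclic} says that $P_l$ has degree $\le n$, and we put $\cU_l=P_l$. The projections of $P_l$ define the faces of $\cU_l$ and the map $u_l$.

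\emph{Step 3: restoring degeneracies.} The matching map of $gu$ is the composite $\cU_l\to P_l(u)\to P_l(gu)$, and the second arrow is a pullback of the matching map of $g$. The composite is therefore surjective on points and on $T^k$ for $k\le n$, and it is an isomorphism for $l\ge m$. For $k>n$ we have $T^kP_l(gu)=0$. Hence $gu$ is a semisimplicial hypercover.

Put $\cY=R\cU$ and $h=Ru$. By Proposition \ref{prop:tools}, $Rg\circ h$ is a hypercover and $\cY$ is an $m$-groupoid. Each $\cY_l$ is a limit of $Q$-manifolds of degree $\le n$, so $\cY\in\bQ_n$.
\end{proof}

\subsection{Existence, uniqueness and morphisms}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functors $R$ and $J$ are given on each level by limits, so they preserve $\bQ$ and $\bQ_n$. On these categories $j_0$ and $j_1$ are $Q$-hypercovers, and hence $\eta=j_1c$ is invertible in the localizations.

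(1) The functors $R$ and $J$ extend to $\qQ$. Indeed, $\bR[-1]$ acts on $R(\cE\times\cX)=R\cE\times R\cX$ and on $J\cE\times J\cX$, and we pull these actions back along $\eta:\cE\to R\cE$ and $c:\cE\to J\cE$. Since $j_0c=\id$ and $j_1c=\eta$, the maps $j_0$ and $j_1$ are then fibres of morphisms.

Apply Proposition \ref{prop:lower} to $\ev:\cX^\cE\to\cX$, and compose the resulting map $h:\cY\to R(\cX^\cE)$ with the image under $R$ of the counit. We obtain Morita maps
\[
\cY\to R\cX\leftarrow J\cX\to\cX,\qquad\cY\in\bQ_n.
\]
The $m$-groupoid $\cW=\cY\times_{R\cX}J\cX$ has degree $\le n$. Equip it with the structure transported from $\cY$. By Theorem \ref{thm:morita}, its projections to $\cY$ and $\cX$ are fibres of Morita maps.

(2) Let $\cX,\cX'\in\bQ_n$ be joined by a zigzag of Morita maps. Apply $(\cdot)^\cE$ to it and add the units at both ends. As in the proof of Proposition \ref{prop:adj}, Lemma \ref{lem:span} replaces each arrow by a span of $Q$-hypercovers. Taking fibre products gives a single span $\cX\leftarrow\cZ\to\cX'$ of $Q$-hypercovers. Proposition \ref{prop:lower} now gives $Q$-hypercovers
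\[
\cX\leftarrow J\cX\to R\cX\leftarrow\cY\to R\cX'\leftarrow J\cX'\to\cX'
\]
in $\bQ_n$, and we take fibre products once more.

(3) By Proposition \ref{prop:adj}, it suffices to treat $\Ho(\bQ_n)\to\Ho(\bQ)$. We describe both categories as in \cite{Br}. Write $u\sim v$ if $u,v:\cX\to\cX'$ are joined by a chain of homotopies, i.e.\ of $Q$-morphisms $\cX\to\cX'^I$. Such maps agree in the localization, because $\ev_0$ and $\ev_1$ are $Q$-hypercovers with a common section.

Suppose that $f$ is a $Q$-hypercover and $fu\sim fv$. Pulling back $f$ allows us to lift the intermediate maps of the chain, and pulling back \eqref{eq:path} then allows us to lift the homotopies. So $ut\sim vt$ for some $Q$-hypercover $t$. Together with stability under composition and pullback, this says that $Q$-hypercovers admit a calculus of right fractions modulo $\sim$ \cite[Ch.~I]{GZ}. Thus, in both localizations:
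\begin{itemize}
\item every morphism has the form $ut^{-1}$, with $t$ a $Q$-hypercover, and two parallel morphisms have a common denominator;
\item two $Q$-morphisms $u,v$ become equal if and only if $ut\sim vt$ for some $Q$-hypercover $t$.
\end{itemize}

To prove fullness, let $\cX,\cX'\in\bQ_n$, let $t:\cZ\to\cX$ be a $Q$-hypercover and let $u:\cZ\to\cX'$ be a $Q$-morphism. Take $h$ as in Proposition \ref{prop:lower}. Then
\[
\eta^{-1}\circ(Ru\circ h)\circ(Rt\circ h)^{-1}\circ\eta
\]
is a morphism of $\Ho(\bQ_n)$. By naturality of $\eta$, its image in $\Ho(\bQ)$ is $ut^{-1}$.

To prove faithfulness, it suffices to consider $u,v:\cX\to\cX'$ in $\bQ_n$ such that $ut\sim vt$ through homotopies $H_i:\cZ\to\cX'^I$. The maps $RH_i\circ h$ belong to $\bQ_n$, and $R\ev_0=R\ev_1$ in $\Ho(\bQ_n)$. Hence $Ru\circ(Rt\circ h)=Rv\circ(Rt\circ h)$ in $\Ho(\bQ_n)$. Since $Rt\circ h$ and $\eta$ are invertible there, $u=v$ in $\Ho(\bQ_n)$.
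\end{proof}

\section{Degree one: LA-groupoids and their duals}

From now on $m=1$. In this section we make the strict model explicit in degree one and determine how large it has to be.

\subsection{Quasi LA-groupoids and duality}
Let $(H\tto E;G\tto M)$ be a VB-groupoid. A \emph{quasi LA-groupoid} structure on $H$ is a quasi $Q$-structure $(Q,q)$ on $H[1]$. It is an LA-groupoid structure when $q=0$ \cite{Me}.

A \emph{quasi Poisson structure} on a Lie groupoid with Lie algebroid $A$ is a multiplicative bivector field $\Pi$ together with $\pi\in\Gamma(\wedge^3A)$ such that $\frac12[\Pi,\Pi]=\pi^l-\pi^r$ and $[\Pi,\pi^r]=0$. Its \emph{twist} by $t\in\Gamma(\wedge^2A)$ is
\begin{equation}\label{eq:twist}
\big(\Pi+t^l-t^r,\ \pi+[\Pi,t]-\tfrac12[t,t]\big).
\end{equation}
A VB-groupoid with linear $\Pi$ and $\pi$ is a \emph{quasi PVB-groupoid}, and it is a \emph{PVB-groupoid} when $\pi=0$.

We recall the duality of \cite[Prop.~3.1, Thm.~3.6, Prop.~B.1]{AC}. Denote vertical lifts by $(\cdot)^\uparrow$. The formula $\sigma_\beta(\omega)^\uparrow=[\beta,\omega^\uparrow]$ defines a bracket preserving bijection from linear $k$-vector fields $\beta$ on $H^*$ to vector fields of degree $k-1$ on $H[1]$. It matches the invariant extensions of linear sections of $\wedge^3A_{H^*}$ with those of sections of degree $2$ of the Lie algebroid $\cA$ of $H[1]$. In this way it identifies quasi PVB-groupoid structures $(\Pi,\pi)$ on $H^*$ with quasi LA-groupoid structures $(Q,q)$ on $H$.

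\begin{lem}\label{lem:twist}
This duality sends gauge transformations to twists by linear sections.
\end{lem}

\begin{proof}
Let $b\in\Gamma\cA$ have degree $1$, and write $b^r=\sigma_\beta$ and $b^l=\sigma_{\beta'}$. Multiply $H[1]$ by the unit groupoid on $\bR[1]$, with coordinate $\zeta$. The dual is the product of $H^*$ with the group $\bR$, with coordinate $z$. The section $\zeta b$ has degree $2$, so $\partial_z\wedge\beta$ and $\partial_z\wedge\beta'$ are the right and left extensions of one linear section. Since $\partial_z$ is bi-invariant, we get $\beta=t^r$ and $\beta'=t^l$ for a linear section $t$. As $\sigma$ preserves brackets, it sends \eqref{eq:twist} to \eqref{eq:gauge}.
\end{proof}

For a surjective submersion $p:N\to M$, write $p^!G=N\times_MG\times_MN$ and $p^!H=N\times_MH\times_MN$. The latter is a VB-groupoid over $p^!G$ with side bundle $p^*E$ and dual $p^!H^*$.

A \emph{$d$-thickening} of $M$ is a local diffeomorphism $(p,y):N\to M\times\bR^d$ with $p$ surjective; $N$ may be disconnected. In this situation $p^!G$ maps by a local diffeomorphism to the product of $G$ with the pair groupoid of $\bR^d$, and similarly for $H$ and $H^*$. Each of the structures above therefore has a \emph{lift}, obtained by extending it by zero on the pair groupoid and pulling back. The lift projects onto the original structure, so it represents the transported gauge class.

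\begin{thm}\label{thm:dual}
Let $(Q,q)$ be a quasi LA-groupoid structure on $H$, let $(\Pi,\pi)$ be its dual, and let $r=\rk E\ge1$.
\begin{enumerate}
\item There is an $(r-1)$-thickening of $M$ on which the lift of $(Q,q)$ is gauge equivalent to an LA-groupoid structure on $p^!H$, and a linear twist takes the lift of $(\Pi,\pi)$ to the dual PVB-groupoid structure on $p^!H^*$.
\item For every $r$ there is a quasi LA-groupoid whose transport to $p^!H$ is not gauge equivalent to a strict structure for any surjective submersion $p$ with fibres of dimension less than $r-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\cX$ be the nerve of $H[1]$ and let $\cZ=\cX^\cE$. Every map $\cE\to\cX$ is constant for degree reasons, so the submersion $\ev:\cZ_0\to E[1]$ is a diffeomorphism on bodies. Local coordinates $x,e^1,\dots,e^r$ of $E[1]$ can thus be completed to coordinates of $\cZ_0$ by functions of positive degree.

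In such a chart, let $\cS$ be the submanifold where all coordinates of positive degree other than $e^r$ vanish. Its ideal is zero in degree $0$ and contains every function of degree $\ge2$. So it is preserved by any vector field of degree $1$, and $\cS$ is a $Q$-submanifold. Apply Lemma \ref{lem:flow} to $\cS$ and $e^1,\dots,e^{r-1}$. The resulting $\cN$ has coordinates $x,y^a$ in degree $0$ and $e^r,dy^a$ in degree $1$. By the formulas in that lemma, the map
\[
(\ev\circ\psi,y):\cN\to E[1]\times\bR^{r-1}
\]
has invertible differential along $y=0$. Shrink $\cN$ and take the disjoint union over a countable atlas. We obtain an $(r-1)$-thickening, a $Q$-structure on $\cN=p^*E[1]$ and a $Q$-morphism $\psi:\cN\to\cZ_0$ over $E[1]$.

Since $\cZ$ is the pullback of $\cX$ along $\cZ_0\to E[1]$, the nerve $\cY$ of $p^!H[1]$ is given by
\[
\cY_l=\cX_l\times_{E[1]^{l+1}}\cN^{l+1}=\cZ_l\times_{\cZ_0^{l+1}}\cN^{l+1}.
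\]
The last expression makes $\cY$ strict and $\cY\to\cZ$ a $Q$-morphism. Composing with the counit gives a morphism whose fibre is the projection $\cY\to\cX$. By Theorem \ref{thm:morita}, this strict structure is gauge equivalent to the lift of $(Q,q)$. The bijection $\sigma$ is local, so it commutes with lifts, and Lemma \ref{lem:twist} gives the dual statement.

(2) Let $V=\bR^r$, let $G$ be the abelian group $\wedge^2V$ over a point, and let $H=G\times V\tto V$ be the action groupoid of the trivial representation. Take $Q=0$ and let $q\in\wedge^2V^*\otimes\wedge^2V$ be the identity. Since $q^l=q^r$, equations \eqref{eq:AC} hold.

For any manifold $N$, the transported structure on $p^!H=H\times N\times N$ is represented by $(0,q)$. A section $b$ of degree $1$ is a linear map $v\mapsto(f_v,X_v)$ from $V$ to $C^\infty(N,\wedge^2V)\oplus\mathfrak X(N)$. By \eqref{eq:gauge}, the gauge transform is strict only if $q=\frac12[b,b]$, and this implies
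\[
X_v(f_w)-X_w(f_v)=\pm\,v\wedge w\qquad\text{for all }v,w\in V.
\]
If $\dim N\le r-2$, then at any given point there are independent $v$ and $w$ for which $X_v$ and $X_w$ vanish. This is a contradiction.
\end{proof}

\subsection{The string Lie 2-algebra}
The next example shows that enlarging the bundles is no substitute for enlarging the base.

\begin{exa}
Let $K$ be a compact simple Lie group with Lie algebra $\fk$ and Cartan cocycle $\kappa\in\wedge^3\fk^*$. The string Lie $2$-algebra is the bundle of groups $\bR[1]\times\fk[1]\tto\fk[1]$, where $Q$ is the Chevalley--Eilenberg differential and $q=\kappa$.

Pull it back along a surjective submersion $\vartheta:B[1]\to\fk[1]$, where $B\to N$ is a vector bundle of any rank. After a choice of splitting, this amounts to multiplying by the pair groupoid of $(\ker\vartheta)[1]$. A section $b$ of degree $1$ then consists of $\beta\in\Gamma(\wedge^2B^*)$ and a $\vartheta$-vertical vector field $Y$ of degree $1$. By \eqref{eq:gauge}, the new vector field on $B[1]$ is $d_B=Q-Y$, and the $\bR[1]$-component of the new $q$ is $\vartheta^*\kappa+d_B\beta$. By \eqref{eq:AC}, its other component vanishes exactly when $d_B^2=0$. So a strict model is given by a Lie algebroid structure on $B$ for which $\vartheta$ is a morphism, together with a primitive of $\vartheta^*\kappa$. For instance, we can take $B=TN$ with $N\subset K$ open and contractible, and let $\vartheta$ be the Maurer--Cartan form.

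Every such model satisfies $\dim N\ge\dim\fk-\rk\fk$. Indeed, an isotropy Lie algebra of $B$ maps onto a subalgebra of $\fk$ of codimension at most $\dim N$. If this subalgebra were not abelian, it would contain a nonzero compact semisimple subalgebra, which would lift to the isotropy by Levi's theorem. The restriction of $\kappa$ to it would be exact. This is impossible, since that restriction is a nonzero invariant form. So the subalgebra is abelian, and its dimension is at most $\rk\fk$. For $\fk=\mathfrak{su}(2)$ the bound is $2=r-1$.
\end{exa}

\section{Quasi Poisson groupoids}

In this section we remove the linearity assumption from the Poisson side of Theorem \ref{thm:dual}. The flow of Lemma \ref{lem:flow} is replaced by an inner automorphism of a Courant algebroid.

We use the following facts \cite{ILX,Ro}. A quasi Poisson structure on a Lie groupoid with Lie algebroid $A$ makes $A\oplus A^*$ into a Courant algebroid, its \emph{double}, in which $A$ is a Dirac structure. On $A^*$, the tensor $\langle\llbracket\cdot,\cdot\rrbracket,\cdot\rangle$ is $\pi$ up to sign. Twists correspond to replacing $A^*$ by the other Lagrangian complements of $A$. Hence some twist has $\pi=0$ if and only if $A$ has a complementary Dirac structure. Recall also that twists, and lifts to a pullback groupoid that project onto the given structure, are Morita equivalences of quasi Poisson groupoids \cite{BCLX}.

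\begin{thm}\label{thm:poisson}
Let $(G\tto M,\Pi,\pi)$ be a quasi Poisson groupoid whose Lie algebroid $A$ has rank $s$. There is an $s$-thickening of $M$ such that a twist of the lift of $(\Pi,\pi)$ to $p^!G$ has the form $(\Pi',0)$. In particular, every quasi Poisson groupoid is Morita equivalent to a Poisson groupoid.
\end{thm}

\begin{proof}
The double of the product of $G$ with the pair groupoid of $\bR^s$ is the product of $A\oplus A^*$ with the standard Courant algebroid of $\bR^s$. Write it as $B\oplus B^*$, where $B=A\times T\bR^s$, and denote its anchor by $\rho$. Choose a frame $e^1,\dots,e^s$ of $A^*$ over an open set $U$ and consider the section $e=\sum_ay_ae^a$.

The operator $\llbracket e,\cdot\rrbracket$ is an infinitesimal automorphism covering $\rho(e)$, and $\rho(e)$ vanishes along $y=0$. So its time one flow $\Phi$ is an isomorphism of Courant algebroids between neighbourhoods of $U\times\{0\}$, whose base map fixes $U\times\{0\}$ pointwise. By the Leibniz rule, $\llbracket e,\cdot\rrbracket$ acts on the fibres over $y=0$ as the linear map
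\[
\nu(w)=\sum_a\big(\langle e^a,w\rangle\,dy_a-\rho(w)(y_a)\,e^a\big).
\]
This map annihilates $B^*$ and sends $B$ isomorphically onto $B^*$. On these fibres we thus have $\Phi=e^{-\nu}=\id-\nu$, and so $\Phi(B)\cap B=0$. Therefore the Dirac structure $\Phi(B)$ is complementary to $B$ on a neighbourhood $N_U$ of $U\times\{0\}$.

Let $N$ be the disjoint union of the $N_U$ over a countable cover of $M$. It is an $s$-thickening. The double of the lifted structure on $p^!G$ is the disjoint union of the restrictions of $B\oplus B^*$ to the $N_U$, so the Lie algebroid of $p^!G$ has a Dirac complement in it.
\end{proof}

\section{Epilogue: strict presentations of stacks}

In \cite{AC}, a Lie algebroid over a differentiable stack is defined as a Morita class of quasi LA-groupoids. By Theorem \ref{thm:main}, these classes correspond bijectively to classes of LA-groupoids under the strict Morita equivalence considered in \cite{OW}. Any Morita invariant of LA-groupoids is therefore an invariant of Lie algebroids over stacks. Over a higher stack, the same theorem presents every quasi $Q$-structure of degree one by a simplicial Lie algebroid. On the dual side, Theorems \ref{thm:dual} and \ref{thm:poisson} present the linear $1$-shifted Poisson structures of \cite{AC} by PVB-groupoids, and the $1$-shifted Poisson stacks of \cite{BCLX} by Poisson groupoids.

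\appendix
\section{Hypercovers and mapping objects}\label{app}

Here we prove Proposition \ref{prop:tools}. The arguments are of the kind used for ungraded higher groupoids in \cite{BG,Zh}.

\begin{lem}\label{lem:retract}
A retract of a cover is a cover.
\end{lem}

\begin{proof}
After pulling back to a graded manifold $\cS$, we get the fixed locus of an idempotent $e$ over $\cS$ of a surjective submersion $\cN\to\cS$. Near a fixed point, choose homogeneous coordinates $(u,v)$ in which the differential of $e$ at that point is $\mathrm{diag}(1,0)$. Then $u'=e^*u$ and $v'=v-e^*v$ are coordinates with $e^*u'=u'$ and $e^*v'=0$. So the fixed locus is a graded manifold. Its map to $\cS$ is a surjective submersion because $\cN\to\cS$ factors through it.
\end{proof}

\begin{lem}\label{lem:anodyne}
Let $\cX$ be an $m$-groupoid and let $K\subset K'$ be a weak equivalence of simplicial sets of finite type. Then $\Hom(K',\cX)\to\Hom(K,\cX)$ is a cover.
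\end{lem}

\begin{proof}
By the small object argument, $K'$ is a retract, relative to $K$, of a simplicial set obtained from $K$ by filling horns. The image of $K\cup\mathrm{sk}_{m+1}K'$ lies in a subcomplex $K''$ obtained by filling finitely many of them. Uniqueness of fillers makes $\cX$ $(m+1)$-coskeletal, so the composite
\[
\Hom(K',\cX)\to\Hom(K'',\cX)\to\Hom(K\cup\mathrm{sk}_{m+1}K',\cX)=\Hom(K',\cX)
\]
is the identity. Our map is thus a retract of the cover $\Hom(K'',\cX)\to\Hom(K,\cX)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tools}]
(1) The $l$-th matching map of $Rf$ is \eqref{eq:cell} for the semisimplicial sets underlying $\partial\Delta^l\subset\Delta^l$. All the added simplices have dimension $\ge l$.

(2) Let $K^+$ be obtained from a simplicial set $K$ by forgetting the degeneracies and adjoining new ones freely. Then $\Hom(K,R\cX)=\Hom(K^+,\cX)$. The functor $K\mapsto K^+$ preserves colimits, inclusions and finite type. The map $K^+\to K$ is a weak equivalence, since it compares the fat realization with the usual one. By Lemma \ref{lem:anodyne}, $(R\cX)_l$ and the horn spaces of $R\cX$ are graded manifolds, as they cover $\cX_0$, and the horn restrictions are covers.

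For $l>m$ the horn restrictions are monomorphisms, and hence isomorphisms. Indeed, a semisimplicial map $\Delta^l\to\cX$ is determined by its values in dimensions $\le m$. All these simplices lie in $\Lambda^l_i$, except for the $i$-th face when $l=m+1$. The value on that face is determined by uniqueness of fillers in $\cX$.

The map $j_0$ is a pullback of $R\ev_0$, so it is a hypercover and $J\cX$ is an $m$-groupoid. We have $\Hom(K,J\cX)=\Hom(\mathrm{Cyl}\,K,\cX)$, where $\mathrm{Cyl}\,K$ is the mapping cylinder of $K^+\to K$. The matching maps of $j_1$ are the restrictions along
\[
\mathrm{Cyl}(\partial\Delta^l)\cup(\Delta^l)^+\subset\mathrm{Cyl}(\Delta^l).
\]
These inclusions are weak equivalences, because $K^+\subset\mathrm{Cyl}\,K$ is one for every $K$. So the matching maps are covers, and it remains to see that they are injective for $l\ge m$. Let $y,y':\cS\to(J\cX)_l$ have the same boundary and the same image under $j_1$. Replace the last face in the boundary of $s_ly$ by $y'$. The resulting sphere lies over the boundary of $j_1(s_ly)$, so it has a filler locally on $\cS$. This filler shares a horn with $s_ly$, so it equals $s_ly$, and $y=y'$.

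(3) We first show that a hypercover $f:\cY\to\cX$ induces a hypercover $\cY^\cE\to\cX^\cE\times_\cX\cY$. Its $l$-th matching map has the form \eqref{eq:cell}, with
\[
K=\cE\times\partial\Delta^l\cup\{0\}\times\Delta^l\ \subset\ K'=\cE\times\Delta^l.
\]
Extend maps from $K$ to $K'$ one level at a time. At level $j$, the extension is prescribed on the subobject $D_j\subset K'_j$ formed by $K_j$ and the degenerate simplices. In the notation of Lemma \ref{lem:lift}, the algebra of $D_j$ is $M^jC(K')\times_{M^jC(K)}C(K_j)$, which is a quotient of $C(K'_j)$. The $j$-th step is thus a pullback of
\[
\cY_j^{K'_j}\to\cY_j^{D_j}\times_{P_j(f)^{D_j}}P_j(f)^{K'_j}.
\]
The algebras of $K'_j$ and $D_j$ are finite dimensional and concentrated in degrees $\le0$. So these mapping spaces are graded manifolds, whose coordinates are the coefficients of the original coordinates in a basis of the algebra. In coordinates adapted to the submersion $\mu_j$, the displayed map forgets some of the coefficients, so it is a surjective submersion. It is an isomorphism if $j\ge m$, and also if $j<l$, since then $D_j=K'_j$. This proves the assertion.

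Apply it to $\ev_0:\cX^I\to\cX$ and pull back along the map $\cX\to\cX^\cE\times_\cX\cX^I$ given by constant maps. We get a hypercover $\cP\to\cX$, where $\cP$ consists of the maps $\cE\times I\to\cX$ that are constant on $\cE\times\{0\}\cup\{0\}\times I$. Consider the contraction $\cE\times I\to\cE$ given by
\[
(\theta_0,\dots,\theta_l;\alpha)\mapsto(\alpha(0)\theta_0,\dots,\alpha(l)\theta_l),\qquad\alpha:[l]\to[1].
\]
Composition with it defines a map $\cX^\cE\to\cP$ over $\cX$, and restriction to $\cE\times\{1\}$ is a left inverse over $\cX$. So $\ev$ is a retract of a hypercover, and hence a hypercover.
\end{proof}

\end{document}
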